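\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ext}{\mathrm{Ext}}
\begin{document}

\title{A mixed-mode bit generator with optimal resistance to memory-bounded tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how much an analog chaotic input can strengthen a digital bit generator with $b$ bits of state. Let the input supply $h<1$ bits of entropy per output bit. We construct a generator that passes every one-pass statistical test with at most $\sigma b$ bits of memory, for any fixed $\sigma<1/(1-h)$. Under a standard condition on the input, the guarantee covers exponentially many output bits and has exponentially small error. No secret seed or computational assumption is needed. The factor $1/(1-h)$ cannot be improved by any generator. Mixing by XOR, as proposed by Melosik and Marszalek, is strictly weaker: for independent analog bits of bias $\rho$ its factor is at most $1/\rho^2<1/(1-h)$, whatever digital map is used.
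\end{abstract}

\maketitle

\section{Introduction}

An autonomous digital chaotic map has finitely many states, so its output is eventually periodic. An analog circuit avoids this defect, but its thresholded bits are usually biased and correlated. Melosik and Marszalek \cite{MM} combined the two sources by XOR. Using the 0--1 test and the \textit{ent} suite, they found that the mixture outperforms a low-precision digital map used alone. Their evidence is numerical and does not show how large the gain can be.

We measure the gain by the amount of memory that a test needs to tell the output from fair coin flips. For a digital part with $b$ bits and an analog input of entropy rate $h$, the best possible value turns out to be
\[
 S=\frac{b}{1-h}\,(1+o(1)).
\]
Theorem 1 gives an explicit generator that approaches this value. Theorem 2 shows that no generator exceeds it, and Theorem 3 shows that XOR mixing falls short of it.

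\subsection{Historical perspective}

Other analog--digital designs have been proposed against finite-precision effects \cite{HDL,YLZ}. Extraction methods (see \cite{SW}) give truly random bits, but at most $h$ of them per clock tick. Generators with input \cite{DPRVW} run at full speed and rely on cryptographic assumptions.

Unconditional guarantees at full speed are known against tests with $S$ bits of memory. For $n$ output bits, Nisan's generator \cite{Nisan} needs $b=O((S+\log n)\log n)$. The XOR of a digital sequence with independent noise was analyzed in \cite{HLV,FK}, and limitations were found in \cite{DILV}. With the sequences of bounded independence used in \cite{FK}, the state size is of the same order as Nisan's.

Two classical methods remove the factor $\log n$ when fresh random bits are available. They are the closest predecessors of our design.
\begin{itemize}
\item \emph{Secret register.} Nisan and Zuckerman \cite{NZ} repeatedly hash a hidden string with short fresh keys. The test must be unable to store that string, which gives $S\approx b$.
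\item \emph{Public randomizer.} In the bounded-storage model \cite{Maurer,Lu,Vadhan} one publishes $p$ fresh bits and then releases $b$ bits hashed from them. This tolerates $S\approx p-b$. Since $h=p/(p+b)$, a direct use gives $S\approx b(2h-1)/(1-h)$.
\end{itemize}
Raz \cite{Raz} obtained $S=\Omega(b^2)$ in the different regime $h=1-1/(b+1)$. The factor $1/(1-h)$ exceeds both values above for every $0<h<1$. At $h=2/3$ it is three times either of them. We know of no earlier determination of the optimal factor.

We borrow the hybrid argument with fresh keys from \cite{NZ} and the hashing of public bits from \cite{Maurer,Lu,Vadhan}. Keeping only partial sums is the syndrome register of convolutional coding \cite{Forney}. The new step is to hash a sliding window of the generator's \emph{own output}, with a separate key for each hash, and to prove that this window stays nearly uniform.

\subsection{Other issues of mixed-mode generators}

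No finite-state digital part raises the entropy rate, because $n$ output bits carry at most $b$ bits more entropy than the input that produced them. For $h<1$, any gain must therefore be a gain against restricted observers.

A second issue, raised in \cite{MM}, is the reuse of a digital seed. Our generator starts from cleared registers. Its only random parameter is a hash matrix, which may be public and reused.

\section{New mixed-mode generator with feedback}

Logarithms are to base 2, distances are in total variation, and $U_k$ denotes $k$ independent fair bits. A random variable has min-entropy at least $k$ if none of its values has probability above $2^{-k}$.

The analog part delivers one symbol $X_t$ per tick from a finite alphabet $\mathcal A$, with $\mathcal A=\{0,1\}$ for a comparator. The process $X$ is stationary and ergodic. For long output sequences we also assume that, for some constant $\Lambda$,
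\begin{equation}\label{mix}
 P(X_1^t=w\mid X_{\le0})\le\Lambda\,P(X_1^t=w)\quad\text{a.s., for all $t$ and $w\in\mathcal A^t$.}
\end{equation}
This holds for independent symbols, for irreducible finite Markov chains and for functions of such chains. It also holds for Gibbs measures of H\"older potentials on mixing subshifts of finite type, the symbolic models of uniformly hyperbolic chaos \cite{Bowen}.

A \emph{$b$-bit generator} is a machine with at most $2^b$ states. At each tick it reads $X_t$, changes state and emits one bit $N_t$. It may be silent during an initial period of fixed length. Its initial state may be random. All registers, buffers, keys and counters count towards $b$. The XOR generator of \cite{MM} is an example.

Our generator is designed for a rate $0<h<1$. It has two further constants, $0<\theta\le h/3$ and an integer $L\ge3$, and works in frames of $r$ ticks. Put
\[
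 f=\lceil(h-2\theta)r\rceil,\qquad e=r-f,\qquad d=\lfloor\theta r\rfloor .
\]
Then $e\le(1-h+2\theta)r\le(1-\theta)r$. There are two components, both analyzed in Section 3.
\begin{itemize}
\item A uniformly chosen binary Toeplitz matrix $Z$, independent of $X$, compresses each input frame to $f+d$ \emph{fresh bits}.
\item A map $\Ext$ takes $L$ words of $r$ bits and a $d$-bit key $w$ to $e$ bits. It is linear over $\mathbb F_2$ for each key:
\[
 \Ext(y_1,\dots,y_L;w)=\bigoplus_{i=1}^L M_i(w)\,y_i .
\]
\end{itemize}
The $j$th output frame, $j\ge1$, is
\begin{equation}\label{gen}
 Y_j=(A_j,F_j),\qquad A_j=\Ext(Y_{j-L},\dots,Y_{j-1};W_j).
\end{equation}
Here $F_j$ consists of $f$ fresh bits and the key $W_j$ of $d$ fresh bits. The words $Y_{1-L},\dots,Y_0$ consist entirely of fresh bits and are not emitted. No fresh bit is used twice.

The window $Y_{j-L},\dots,Y_{j-1}$ is never stored. Instead the machine holds $L$ accumulators with their keys, and performs the following operations at step $j$.
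\begin{enumerate}
\item Form $Y_j$ from the completed accumulator $A_j$ and the fresh bits $F_j$. Erase $A_j$ and $W_j$.
\item Open a zero accumulator $A_{j+L}$ with a fresh key $W_{j+L}$.
\item For $i=1,\dots,L$, add $M_{L+1-i}(W_{j+i})Y_j$ to $A_{j+i}$.
\end{enumerate}
The frame $Y_j$ is shifted out while the next input frame is collected. During start-up, for $1-L\le j\le0$, the machine gathers $r+d$ fresh bits for $Y_j$ and $W_{j+L}$. This takes a bounded number of input frames. It then performs operations 2 and 3 on the accumulators with positive index. By linearity, this procedure computes (\ref{gen}).

Let $a=\lceil\log|\mathcal A|\rceil$. The accumulators and keys take $L(e+d)$ bits. The input frame takes $ar$ bits, $Z$ at most $(a+1)r$, the output frame $r$, the start-up buffer at most $2r$, and the counters $O(\log r)$. For large $r$ the whole state thus has at most
\begin{equation}\label{size}
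 Br\ \text{ bits},\qquad B=L(1-h+3\theta)+2a+5 .
\end{equation}
For large $L$ and small $\theta$, a state of about $(1-h)Lr$ bits handles a window of $Lr$ bits. This ratio is the source of the gain.

\section{Generation of fresh and hashed bits}

We use the Shannon--McMillan--Breiman theorem \cite{CT} and two results on hashing.

\emph{Leftover hash lemma} \cite{DORS}. Let $V$ be a binary word and $E$ a discrete variable with $\sum_{x}\max_yP(V=y,E=x)\le2^{-k}$. Let $Z$ be an independent uniform Toeplitz matrix with $v$ rows. Then $(Z,E,ZV)$ is within $2^{(v-k)/2}$ of $(Z,E,U_v)$.

\emph{Linear lossless condenser} (\cite{GUV}, in the linear form of \cite[Cor.~2.23]{Cher}). Fix $\alpha>0$. For $k\le\ell$ and $\varepsilon>0$ there is a polynomial-time map $\mathbb F_2^\ell\times\{0,1\}^{d_1}\to\mathbb F_2^{m_1}$, linear for each key, with
\[
 d_1\le(1+1/\alpha)\bigl(\log(\ell k/\varepsilon)+O(1)\bigr),\qquad m_1\le d_1+(1+\alpha)k .
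\]
If its input has min-entropy at least $k$ and the key is uniform and independent of it, then its output is within $\varepsilon$ of a distribution of min-entropy at least $k$.

\begin{lemma}
Let $X$ have entropy rate at least $h$. The fresh bits of $m$ consecutive frames, together with $Z$, are within $m\varepsilon_1$ of $(Z,U_{m(f+d)})$, where $\varepsilon_1\to0$ as $r\to\infty$. Under (\ref{mix}), $\varepsilon_1\le2^{-c_1r}$ for some $c_1>0$ and all large $r$.
\end{lemma}

\begin{proof}
Call a frame \emph{likely} if its conditional probability, given the whole past, exceeds $2^{-(h-\theta/2)r}$. Let $\beta_r$ be the probability that $X_1^r$ is likely. The ergodic theorem, applied to $-\log P(X_1\mid X_{\le0})$, gives $\beta_r\to0$.

Assume now (\ref{mix}). Put $h_1=h-\theta/4$ and choose $\kappa>0$ with $(1-\kappa)h_1>h-\theta/2$. Call $w\in\mathcal A^t$ \emph{heavy} if $\Lambda P(X_1^t=w)>2^{-h_1t}$. By the Shannon--McMillan--Breiman theorem, we can fix $t$ so that the heavy words have total probability at most $2^{-2/\kappa}/\Lambda$.

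Cut a frame into $k=\lfloor r/t\rfloor$ words and a remainder. Given everything before it, each word is heavy with probability at most $2^{-2/\kappa}$. A union bound over sets of positions shows that at least $\kappa k$ words are heavy with probability at most $2^k2^{-2k}=2^{-k}$. Any other frame has conditional probability at most $2^{-h_1t(1-\kappa)k}$, so it is not likely when $r$ is large. Hence $\beta_r\le2^{-\lfloor r/t\rfloor}$.

In both cases, redistribute the mass of the likely frames. For each past this gives a law of min-entropy at least $(h-\theta/2)r$, and the mean change is at most $\beta_r$. Since $f+d\le(h-\theta)r+1$, the leftover hash lemma applies. Given $Z$ and the past, the hash of a frame is on average within
\[
 \varepsilon_1=\beta_r+2^{1-\theta r/4}
\]
of uniform. Earlier hashes are functions of $Z$ and the past, so the errors of the $m$ frames add.
\end{proof}

The next lemma is a standard combination of condensing and hashing. We give the proof because both linearity and the short key are needed.

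\begin{lemma}
For fixed $L$ and $\theta$ there is $c_2>0$ such that the following holds for large $r$. There is a polynomial-time map $\Ext$ as in Section 2 for which $\Ext(V;W)$ is within $\varepsilon=2^{-c_2r}$ of $U_e$ whenever $V$ has min-entropy at least $r$ and $W$ is an independent uniform key.
\end{lemma}

\begin{proof}
Put $t=\lceil8/\theta\rceil$ and $\alpha=\theta/(4t)$. Apply the condenser with $\ell=Lr$, $k=r$ and error $2^{-\alpha^2r/3}$. For large $r$ we have $d_1\le\alpha r$ and $m_1\le(1+2\alpha)r$. Pad its output with zeros and split it into $t$ pieces of $u=\lceil(1+2\alpha)r/t\rceil$ bits. Let $\Delta=tu-r$, so that $\Delta\le2\alpha r+t$.

At the cost of the condenser's error, assume that the pieces jointly have min-entropy at least $r$. The first $i$ pieces then have min-entropy at least $r-(t-i)u=iu-\Delta$. The first $i-1$ pieces take at most $2^{(i-1)u}$ values. Therefore piece $i$, given the earlier ones, satisfies the hypothesis of the leftover hash lemma with $k=u-\Delta$.

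Hash all pieces with one Toeplitz matrix having $v=\lfloor u-\Delta-\alpha r\rfloor$ rows. The $t$ hashes are jointly within $t\,2^{-\alpha r/2}$ of uniform. For large $r$ their total length is
\[
 tv\ge r-t(3\alpha r+t+1)=(1-3\theta/4)r-t(t+1)\ge(1-\theta)r\ge e .
\]
Keep the first $e$ bits. The key consists of the condenser's key and the matrix, so it has at most $\alpha r+2u\le d$ bits. For a fixed key, every operation is linear.
\end{proof}

\section{Tests with bounded memory}

A \emph{test with memory $S$} reads $N_1,\dots,N_n$ once, in order. Between ticks it keeps one of at most $2^S$ states, and at the end it accepts or rejects. Its transitions are arbitrary and may depend on time, so its computing power is not limited. Its \emph{advantage} is the absolute difference between its acceptance probabilities on the generator's output and on $U_n$. Random choices do not help a test, since they can be fixed at their best values.

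This class contains the statistics used in \cite{MM}. The \textit{ent} suite \cite{ent} needs byte counters and a few running sums, in total $O(\log n)$ bits. In the 0--1 test \cite{GM} with cutoff $n_{cut}$, the mean square displacements at all frequencies are determined by the sums $\sum_jN_{j+i}N_{j+i'}$ with $1\le i,i'\le n_{cut}$. These need $O(n_{cut}^2\log n)$ bits. The class also contains every function of a window of $S$ output bits, as well as tests designed with full knowledge of the generator and of the law of $X$.

\section{Theoretical results}

\begin{theorem}
Fix $\mathcal A$, $0<h<1$ and $0<\sigma<1/(1-h)$. For suitable $\theta$ and $L$ and every large $b$, Section 2 gives a $b$-bit generator with logic of size polynomial in $b$ and the following properties. Let $X$ be any stationary ergodic input of entropy rate at least $h$.
\begin{enumerate}
\item[(a)] If $X$ satisfies (\ref{mix}), there is $c>0$ such that, for large $b$, every test with memory $\sigma b$ reading at most $2^{cb}$ bits has advantage at most $2^{-cb}$.
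\item[(b)] Without (\ref{mix}), the largest advantage of a test with memory $\sigma b$ reading $O(b)$ bits tends to $0$.
\end{enumerate}
The test may depend on $Z$, in which case its advantage is averaged over $Z$.
\end{theorem}

\begin{proof}
Choose $\theta\le h/3$ with $\sigma(1-h+3\theta)<1$. Then choose $L$ with $\sigma B<L-2$, where $B$ is given by (\ref{size}), and put $r=\lfloor b/B\rfloor$. The state fits in $b$ bits, and $\sigma b\le(L-2)r$ for large $b$.

Let the test read $m$ frames, ignoring surplus bits in the last one. By Lemma 1, at a cost of $(m+O(1))\varepsilon_1$ we may take all fresh bits to be fair, independent, and independent of $Z$. Fix $Z$ and write
\[
 V_j=(Y_{j-L+1},\dots,Y_j).
\]
By (\ref{gen}), the frames up to $Y_{j-1}$ are functions of $V_0$ and of the pairs $(W_i,F_i)$ with $i<j$. Consequently,
\begin{equation}\label{ind}
 (W_j,F_j)\ \text{ is uniform and independent of }\ (V_0,Y_1,\dots,Y_{j-1}).
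\end{equation}
This is true although $W_j$ is drawn $L$ steps earlier, because it affects no output before $Y_j$.

\emph{Step 1: the window stays nearly uniform.} Let $\delta_j$ be the distance of $V_j$ from $U_{Lr}$. Then $\delta_0=0$.

Suppose first that $V_{j-1}$ is exactly uniform. Given its last $L-1$ words, it has min-entropy $r$. By Lemma 2 and (\ref{ind}), $A_j$ is within $\varepsilon$ of uniform given these words. Appending the independent bits $F_j$ shows that $V_j$ is within $\varepsilon$ of uniform.

In general $V_j$ is a fixed function of $V_{j-1}$ and the independent pair $(W_j,F_j)$. Applying a function does not increase distance, so $\delta_j\le\delta_{j-1}+\varepsilon$. Thus
\begin{equation}\label{win}
 \delta_j\le j\varepsilon .
\end{equation}

\emph{Step 2: the test cannot predict the next frame.} Let $T$ be the state of the test after it has read $Y_1,\dots,Y_{j-1}$. Let $V'$ be uniform on $Lr$ bits. Draw $T'$ given $V'$ from the conditional law of $T$ given $V_{j-1}$, chosen arbitrarily where that law is undefined. The pairs $(V',T')$ and $(V_{j-1},T)$ are at distance $\delta_{j-1}$.

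If $P(T'=\tau)\ge2^{-(L-1)r}$, then for every $v$,
\[
 P(V'=v\mid T'=\tau)\le2^{-Lr}\,2^{(L-1)r}=2^{-r}.
\]
The test has at most $2^{(L-2)r}$ states, so the other values of $\tau$ have total probability at most $2^{-r}$. For an independent uniform key $W$, Lemma 2 shows that $(T',\Ext(V';W))$ is within $\varepsilon+2^{-r}$ of $(T',U_e)$.

By (\ref{ind}), the pair $(W_j,F_j)$ is independent of $(V_{j-1},T)$. Returning to $(V_{j-1},T)$ costs $\delta_{j-1}$ on each side of the comparison. With (\ref{win}), we conclude that $(T,Y_j)$ is within
\begin{equation}\label{next}
 (2j-1)\varepsilon+2^{-r}
\end{equation}
of $(T,U_r)$, where $U_r$ is independent of $T$.

\emph{Step 3: summation.} Let $p_j$ be the acceptance probability when the first $j$ frames come from the generator and the other $m-j$ are independent and uniform. The experiments defining $p_j$ and $p_{j-1}$ apply the same random continuation to $(T,Y_j)$ and to $(T,U_r)$. Hence $|p_j-p_{j-1}|$ is at most (\ref{next}). Summing over $j$ and adding the cost of Lemma 1 bounds the advantage by
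\begin{equation}\label{adv}
 m^2\varepsilon+m2^{-r}+(m+O(1))\varepsilon_1 .
\end{equation}
Under (\ref{mix}), both $\varepsilon$ and $\varepsilon_1$ are exponentially small in $r=\lfloor b/B\rfloor$. Taking $c$ small enough gives (a). In case (b), $m$ is bounded and $\varepsilon_1\to0$.
\end{proof}

The use of each key only once is what permits a hybrid with a real beginning and a uniform end. In the opposite order, the real continuation could reveal the accumulators, and the argument would lose about $b$ bits of tolerated memory.

\section{Mixed-mode generators: limits on the quality of randomness}

\subsection{A test for every generator}

The next theorem bounds the tolerated memory and the usable sequence length together. It trades samples for memory by waiting for a fixed pattern, an idea also used in \cite{Raz}.

\begin{theorem}
Let $X$ be stationary and ergodic with entropy rate $h<1$. Let $\sigma,\nu\ge0$ satisfy $\sigma+\nu>1/(1-h)$. For every $b$-bit generator there is a test with memory $\sigma b+2$ that reads $O(b^22^{\nu b})$ bits and has advantage $1-o(1)$, uniformly over generators. If $\nu=0$, then $O(b)$ bits suffice.
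\end{theorem}

\begin{proof}
Put $s=\lfloor\sigma b\rfloor$, $g=\lfloor\nu b\rfloor$ and $\ell=s+g$. Choose $h_2>h$ with $(\sigma+\nu)(1-h_2)>1$. By the Shannon--McMillan--Breiman theorem, some set of at most $2^{h_2\ell}$ input words of length $\ell$ has probability at least $1-\beta$, where $0<\beta\to0$.

Let $\mathcal T$ be the set of output words produced from these inputs, starting in any state. Then
\[
 |\mathcal T|\le2^{b+h_2\ell}=o(2^\ell).
\]
By stationarity, each output block of length $\ell$ lies in $\mathcal T$ with probability at least $1-\beta$. For $\nu=0$, store one block and check whether it belongs to $\mathcal T$.

In general put $K=\min(b,\lfloor\beta^{-1/2}\rfloor)$ and choose $x\in\{0,1\}^g$ uniformly. Read $K2^g$ consecutive blocks. Accept if some block begins with $x$ and lies outside $\mathcal T$. This requires two flags and the last $s$ bits of the current block.

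On the generator's output, the acceptance probability is at most $K2^g\cdot2^{-g}\beta=o(1)$. For all but an $o(1)$ fraction of the words $x$, at least half of the extensions of $x$ lie outside $\mathcal T$. On uniform bits the acceptance probability is therefore at least
\[
 1-(1-2^{-g-1})^{K2^g}-o(1)=1-o(1),
\]
since $K\to\infty$. Finally, fix the best $x$.
\end{proof}

With $\nu=0$, Theorems 1 and 2 give the exact threshold $1/(1-h)$. With $\sigma=0$, Theorem 2 shows that the length $2^{cb}$ in Theorem 1 is optimal up to the value of $c$.

\subsection{Analysis of XOR mixing}

In the architecture of \cite{MM} the output is $N=X\oplus D$, where $D$ is one of at most $2^b$ sequences determined by the digital state. A test can attack it by storing a lossy description of a long segment. Below, $H$ is the binary entropy function and $\delta*\eta=\delta(1-\eta)+\eta(1-\delta)$.

\begin{theorem}
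Let $X$ be binary, stationary and ergodic, with bias $\rho=|1-2P(X_1=1)|\in(0,1)$. Let $\sigma>1/\rho^2$. For any set of at most $2^b$ digital sequences $D$, some test with memory $\sigma b$ reads $O(b)$ bits of $X\oplus D$ and has advantage $1-o(1)$.
\end{theorem}

\begin{proof}
Complementing $X$ and $D$ if necessary, assume that $\eta=P(X_1=1)=(1-\rho)/2$. We have $\frac12-\delta*\eta=\rho(\frac12-\delta)$, and $1-H(\frac12-x)\sim2x^2/\ln2$ as $x\to0$. Hence
\[
 \frac{1-H(\delta)}{1-H(\delta*\eta)}\longrightarrow\frac1{\rho^2}\qquad\text{as }\delta\uparrow\tfrac12 .
\]
(The constant $\rho^2$ is the information slope of the binary symmetric channel; see \cite{EC}.) Choose $\delta<\frac12$ and $\gamma>0$ so that $\lambda=\delta*\eta+\gamma<\frac12$ and
\[
 (1+\gamma)\,\frac{1-H(\delta)+\gamma}{1-H(\lambda)}<\sigma .
\]
For a large fixed $t$ there is a code in $\{0,1\}^t$ with covering radius at most $\delta t$ whose words can be indexed by at most $(1-H(\delta)+\gamma)t$ bits \cite{CHLL}. Let $q$ map each word to a nearest codeword. Let $n$ be the least multiple of $t$ above $(1+\gamma)b/(1-H(\lambda))$.

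For each $t$-bit block $y$ among the first $n$ bits, the test independently chooses a uniform word $u$ and a uniform permutation $\pi$ of the coordinates. It stores the index of $q(\pi(y\oplus u))$. Once these choices are fixed, they are part of its transition rules, and its memory is at most $(1-H(\delta)+\gamma)n+t\le\sigma b$ for large $b$. At the end it forms the word $\widehat N$ with blocks
\[
 u\oplus\pi^{-1}q(\pi(y\oplus u)).
\]
It accepts if $\widehat N$ is within Hamming distance $\lambda n$ of one of the digital sequences.

On uniform input, $y\oplus u$ is independent of $(u,\pi)$, so $\widehat N$ is uniform. The acceptance probability is at most $2^b2^{-n(1-H(\lambda))}\le2^{-\gamma b}$.

On the generator's output, $\pi(y\oplus u)$ is uniform and independent of $(X,D,\pi)$. The blocks of $E=\widehat N\oplus N$ are therefore independent, identically distributed and independent of $(X,D)$. Because $\pi$ is uniform, all bits of $E$ equal 1 with the same probability $\delta'\le\delta$.

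Now $\widehat N\oplus D=X\oplus E$. Given $X$, the weight of this word has mean $\delta'n+(1-2\delta')\sum_{i\le n}X_i$ and variance at most $tn$. By the ergodic theorem and Chebyshev's inequality, the weight divided by $n$ tends in probability to $\delta'*\eta<\lambda$. So the test accepts with probability $1-o(1)$. Fixing its random choices at their best values completes the proof.
\end{proof}

For independent bits, $h=H((1-\rho)/2)$ and
\[
 1-h=\sum_{k\ge1}\frac{\rho^{2k}}{2k(2k-1)\ln2}<\rho^2,
\]
because the coefficients sum to 1. Thus $1/\rho^2<1/(1-h)$, and the feedback generator is strictly better than every XOR generator with the same state size.

The same gap appears when the comparator produces long runs, modeled by a symmetric Markov chain with switching probability $\eta<\frac12$. Apply the test to $N_t\oplus N_{t-1}$, at the cost of one more bit of memory. Again $h=H(\eta)$ and $\rho=1-2\eta$. Table 1 evaluates the formulas for these two input models.

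\begin{table}[h]
\centering
\caption{Limiting ratio $S/b$ of tolerated test memory to digital state size. The entries are values of the formulas, not measurements.}
\begin{tabular}{cccccc}
\hline\hline
$\eta$ & $h$ & Secret register & Public randomizer & Any XOR & Theorems 1, 2\\
 & & $1$ & $\frac{2h-1}{1-h}$ & $\le1/\rho^2$ & $\frac1{1-h}$\\
\hline
0.05 & 0.286 & 1 & -- & $\le1.24$ & 1.40\\
0.15 & 0.610 & 1 & 0.56 & $\le2.05$ & 2.56\\
0.25 & 0.811 & 1 & 3.30 & $\le4.00$ & 5.30\\
\hline\hline
\end{tabular}
\end{table}

\section{Conclusion}

An analog input of entropy rate $h$ multiplies the effective size of a digital state by exactly $1/(1-h)$, when size is measured by the memory of the tests that the output withstands. The optimum is approached by feeding linear hashes of recent output back into the stream. It is not reached by XOR mixing for either input model of Section 6.2.

The results are asymptotic in $b$. Their constants give no useful guarantee at the word lengths of 8--32 bits considered in \cite{MM}, and combinational logic is not counted as state. We have not verified (\ref{mix}) for a particular Chua, R\"ossler or Lorenz circuit. For such a circuit, ergodicity and a lower bound on the entropy rate give Theorem 1(b), while part (a) needs (\ref{mix}) as well. Two questions remain open: whether XOR mixing attains the bound $1/\rho^2$, and which pairs $(\sigma,\nu)$ with $\sigma+\nu<1/(1-h)$ can be withstood.

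\end{document}
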